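\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,tikz,thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newcommand\RP{\mathbb{RP}^2}
\newcommand\FF{\mathbb{F}_2}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\tri{\mathcal{T}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The refined Ragsdale conjecture for maximal T-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{real algebraic curves, combinatorial patchworking, T-curves, Ragsdale conjecture}

\begin{document}

\begin{abstract}
The refined Ragsdale conjecture bounds the number of even ovals and the number of odd ovals of a real plane curve of degree $2k$ by $\frac32k(k-1)+1$.
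We prove it for all maximal curves obtained by combinatorial patchworking.
Haas (1997) had left open whether such a curve can have three more odd ovals.
For odd $k$ we also determine which numbers of even and odd ovals occur.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By a theorem of Harnack~\cite{Har76}, a smooth real plane curve of degree $2k$ consists of at most $M=2k^2-3k+2$ ovals.
The curves with $M$ ovals are called \emph{maximal}, and Hilbert's sixteenth problem~\cite{Hil00} asks how their ovals can be nested.
An oval is \emph{even} or \emph{odd} according to the number of ovals around it.
Write $p$ and $n$ for the numbers of even and odd ovals, and put $R=\frac32k(k-1)$.
In 1906 Ragsdale~\cite{Rag06} conjectured that $p\le R+1$ and $n\le R$.
Viro~\cite{Vir80} found maximal curves with $n=R+1$.
What remained is the \emph{refined Ragsdale conjecture}, which goes back to Petrovsky~\cite{Pet38}:
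\begin{equation}\label{eq:ragsdale}
p\le R+1\qquad\text{and}\qquad n\le R+1 .
\end{equation}
For maximal curves this says $|p-n|\le k^2$.

Itenberg~\cite{Ite93,IV96} disproved \eqref{eq:ragsdale} with T-curves, that is, with curves built by Viro's combinatorial patchworking.
Further counterexamples appear in \cite{Haa95,Bru06,LeT21}.
They include T-curves with $M-2$ ovals, but none of them is maximal.
Haas~\cite{Haa97} described all maximal patchworks on unimodular triangulations.
He deduced that they satisfy $p\le R+1$, and that either $n\le R+1$ or $n=R+4$; see \cite[Theorem 12.4.0.12 and Proposition 13.5.0.13]{Haa97} and the account in \cite[Section~1]{BBR17}.
Whether the value $R+4$ occurs was left open.
Recently, Geiselmann et al.~\cite{Gei26} verified Ragsdale's original inequalities for maximal T-curves of degree at most eight, and Demory~\cite{Dem26} showed that nonunimodular triangulations give no further maximal isotopy types in even degree.
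We exclude the value $R+4$ in every degree.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Every maximal T-curve of degree $2k$ satisfies
\[
p\le\tfrac32k(k-1)+1\qquad\text{and}\qquad n\le\tfrac32k(k-1)+1 .
\]
The same holds for maximal patchworked curves on arbitrary lattice triangulations, whether or not they are regular or unimodular.
\end{restatable}

\begin{restatable}{theorem}{thmpairs}\label{thm:pairs}
Let $k$ be odd. There is a maximal T-curve of degree $2k$ with $p$ even and $n$ odd ovals if and only if
\[
p+n=M,\qquad p-n\equiv k^2 \pmod 8,\qquad p\le R+1,\qquad n\le R .
\]
\end{restatable}

The congruence is that of Gudkov and Rokhlin~\cite{Rok72}.
For even $k\ge6$ we do not decide whether a maximal T-curve can have $n=R+1$, and we make no claim about maximal curves that are not T-curves.

Section~\ref{sec:preliminaries} expresses $p-n$ as a count of lattice points.
Section~\ref{sec:method} reproves the bound of Haas in a form that describes the case of equality.
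Section~\ref{sec:reductions} derives from equality a restriction on slopes at each corner of the Newton triangle.
Section~\ref{sec:results} shows that the three restrictions cannot hold together.

\section{Preliminaries}\label{sec:preliminaries}

Let $\Delta$ be the triangle with corners $K=(0,0)$, $K'=(2k,0)$ and $K''=(0,2k)$.
A lattice point is \emph{even} if it lies in $2\ZZ^2$, and \emph{odd} otherwise.
An odd point is an $\alpha$-, $\beta$- or $\gamma$-point if its class modulo $2$ is $(1,0)$, $(0,1)$ or $(1,1)$, respectively.
These are, in this order, the classes of the odd points on the bottom side, the left side and the hypotenuse.
The affine lattice symmetries of $\Delta$ permute the corners arbitrarily and preserve evenness.

Let $\tri$ be a lattice triangulation of $\Delta$ with a sign $\sigma(v)\in\FF$ at each vertex.
The four mirror images of $\Delta$, indexed by $\theta\in\FF^2$, glue to a model of $\RP$, in which the $\theta$-copy of $v$ gets the sign $\sigma(v)+\langle\theta,v\rangle$.
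The \emph{patchworked curve} consists of the midlines that separate vertices of different signs.
If $\tri$ is regular, it is isotopic to an algebraic curve of degree $2k$, called a \emph{T-curve}; see~\cite{IV96}.
By \cite[Theorem~5.1]{Dem26}, every maximal patchworked curve of even degree is isotopic to one on a unimodular triangulation of $\Delta$.
So we assume from now on that $\tri$ is unimodular, but not that it is regular.

For each triangle $t$ there is a unique affine function $\ell_t\colon\FF^2\to\FF$ with $\sigma(x,y)=xy+\ell_t(x,y)$ at the vertices of $t$.
An edge between $t$ and $t'$ is \emph{twisted} if $\ell_t\ne\ell_{t'}$.
Then $\ell_t+\ell_{t'}$ is the nonzero affine function vanishing at both endpoints.
We call $\ell_t(0,0)$ the \emph{color} of $t$.
The color changes exactly across the twisted edges with two odd endpoints.

We need the following part of Haas' theorem \cite{Haa97,BBR17}.
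We include a proof to show that regularity plays no role.
It uses Haas' ribbon surface and the intersection form, as in \cite{BBR17,RS23}.

\begin{lemma}[Haas]\label{lem:haas}
The patchworked curve is maximal if and only if every twisted edge has an endpoint on $\partial\Delta$, and every interior vertex is joined to the points of each class modulo $2$ by an even number of twisted edges.
\end{lemma}

\begin{proof}
A vertex $v=(x,y)$ of $t$ is cut off by a midline in exactly one copy of $t$, the one with $\theta=\nabla\ell_t+(y+1,x+1)$.
Denote this midline by $(t,v)$.
Across an edge $uv$ shared with $t'$, it continues as $(t',v)$ if the edge is untwisted, and as $(t',u)$ otherwise.
At an edge $uv\subset\partial\Delta$ it continues as $(t,u)$.
Thus the curve is the boundary of the surface $\Sigma$ obtained by thickening the dual graph of $\tri$ and giving a half twist to each band dual to a twisted edge.

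The cycles $c_v$ around the $M-1$ interior vertices form a basis of $H_1(\Sigma;\FF)$.
The radical of the intersection form has dimension one less than the number of boundary circles.
So the curve is maximal if and only if the form vanishes.
Now $c_u\cdot c_v$ counts, modulo $2$, the twisted bands used by both cycles.
Hence the form vanishes if and only if no twisted edge joins two interior vertices and each interior vertex $v$ lies on an even number of twisted edges.
Finally, the jumps of $\ell_t$ around $v$ add up to zero.
So the numbers of twisted edges from $v$ to the three other classes are congruent modulo $2$.
\end{proof}

Let $m(v)$ be the number of copies of $v$ in $\RP$.
It is $4$ in the interior of $\Delta$, $2$ on an open side and $1$ at a corner.
The \emph{weight} of a closed polygonal set $U\subseteq\Delta$ is
\[
w(U)=2\operatorname{area}(U)-\sum_{v\in U\cap2\ZZ^2}m(v).
\]
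It is additive under cuts that avoid the even points, and $w(\Delta)=2k^2-1$.

\begin{lemma}\label{lem:euler}
Let $U_i$ be the union of the triangles of color $i$.
Then $w(U_0)$ and $w(U_1)$ are, in some order, $k^2-(p-n)$ and $k^2-1+(p-n)$.
\end{lemma}

\begin{proof}
The curve divides $\RP$ into two parts $B_0$ and $B_1$, where $B_i$ retracts onto the subcomplex spanned by the vertices of sign $i$.
We compute $\chi(B_0)-\chi(B_1)$ by summing over all copies.
An edge $uv$ contributes $-\frac12((-1)^{\sigma(u)}+(-1)^{\sigma(v)})$, and in the sums over vertices and edges the terms of odd points cancel.
An even vertex $v$ lying in $d$ triangles, all of color $\sigma(v)$, leaves $(-1)^{\sigma(v)}(m(v)-2d)$.
A triangle of color $c$ has exactly one copy with three equal signs.
That sign is $c$ if the triangle has an even vertex, and $c+1$ otherwise.
In total $\chi(B_0)-\chi(B_1)=w(U_1)-w(U_0)$.
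Since $\chi(B_0)+\chi(B_1)=1$, we get $\chi(B_i)=k^2-w(U_i)$.
The two Euler characteristics are $p-n$ and $1-p+n$.
\end{proof}

For a maximal curve $k^2-(p-n)$ is even.
So Theorem~\ref{thm:main} says that both colors have weight at least $-1$.

\section{Method}\label{sec:method}

We cut $\Delta$ along the edges where the color changes.
In the language of \cite{Gei26}, these edges make up the odd Harnack splits.
The weight of each resulting polygon is then controlled by a congruence and by an inequality.

\subsection{Zones and cells}

\begin{definition}\label{def:walls}
A \emph{wall system} is a set of pairwise noncrossing primitive segments in $\Delta$ with odd endpoints, called \emph{walls}, with the following properties.
Each wall has an endpoint on $\partial\Delta$, called a \emph{foot}.
Each interior point is joined to each side by an even number of walls.
The three segments that cut off a unimodular triangle at a corner are walls.
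\end{definition}

By Lemma~\ref{lem:haas}, the edges where the color of a maximal patchwork changes form a wall system once those three segments are added.

A wall with two feet is a \emph{chord}.
It cuts off a triangle at a corner, its \emph{cap}.
We pair the walls from an interior point $u$ to one side in nested fashion, starting with the two extreme ones.
Each pair bounds a triangle, called a \emph{spike} with \emph{apex} $u$.
We speak of bottom, left and hypotenuse spikes and walls.
As walls are primitive, no $\alpha$-point is the apex of a bottom spike and no $\beta$-point is the apex of a left spike.
In particular, the \emph{height} of a spike, the lattice distance from its apex to its side, is odd.

Any two caps or spikes are nested or have disjoint interiors.
The \emph{zone} of a cap or spike is the closure of what remains after removing all smaller ones.
Doing the same with $\Delta$ gives the \emph{root zone}.
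Each zone has a single color.
A \emph{cell} is the closure of a component of the complement of the walls.
It is a simple polygon.

A \emph{pinch} at $K$ is an interior point joined by walls to the bottom and to the left side, so it is a $\gamma$-point.
On each of the two sides, its \emph{inner} wall is the one with foot closest to $K$, and its \emph{outer} wall is the farthest.
We use the same words for the walls of a bottom or left spike.
The chords and pinches at $K$ are the \emph{gates} at $K$.
They are linearly ordered, and between two consecutive gates lies one cell that is not contained in a spike.
We call it a \emph{corner cell}.
The same applies to $K'$ and $K''$.
The three outermost gates bound the \emph{central cell}; see Figure~\ref{fig:star}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.33,line join=round]
\filldraw[fill=gray!25] (1,0)--(5,7)--(7,0)--cycle;
\filldraw[fill=gray!25] (7,0)--(6,5)--(17,0)--cycle;
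\filldraw[fill=gray!25] (17,1)--(6,5)--(11,7)--cycle;
\filldraw[fill=gray!25] (11,7)--(7,6)--(1,17)--cycle;
\filldraw[fill=gray!25] (0,17)--(7,6)--(0,11)--cycle;
\filldraw[fill=gray!25] (0,11)--(5,7)--(0,1)--cycle;
\filldraw[fill=gray!60] (0,0)--(1,0)--(0,1)--cycle;
\filldraw[fill=gray!60] (18,0)--(17,0)--(17,1)--cycle;
\filldraw[fill=gray!60] (0,18)--(0,17)--(1,17)--cycle;
\foreach \q in {(5,7),(6,5),(7,6)} \fill \q circle (5pt);
\node[below left] at (0,0) {$K$};
\node[below right] at (18,0) {$K'$};
\node[left] at (0,18) {$K''$};
\end{tikzpicture}
\caption{A wall system for $k=9$ with three caps, six spikes and three pinches. The root zone (white) consists of three corner cells and the central cell.}
\label{fig:star}
\end{figure}

The \emph{sign} of a pinch $v=(x,y)$ at $K$ is $\eps(v)=1$ if $x\equiv y\pmod4$, and $\eps(v)=-1$ otherwise.
A chord has sign $0$.

\begin{lemma}\label{lem:mod8}
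Caps and spikes have weight divisible by $8$.
The quadrilateral cut off at $K$ by a bottom wall and a left wall of a pinch $v$ has weight $\eps(v)$ modulo $8$.
\end{lemma}

\begin{proof}
Let $a$ and $y$ be odd with $\gcd(x-a,y)=1$, and let $H$ be the trapezoid with vertices $K$, $(a,0)$, $(x,y)$, $(0,y)$.
For $1\le i\le(y-1)/2$ let $r_i$ be the integer nearest to $i(x-a)/y$.
Row $2i$ of $H$ has $(a-1)/2+r_i$ even points off the left side, so
\begin{equation}\label{eq:trapezoid}
w(H)=xy-4\sum r_i .
\end{equation}
As in Gauss' lemma, the numbers $|i(x-a)-r_iy|$ are a permutation of the $i$.
Hence $\sum r_i\equiv x(y^2-1)/8\pmod2$, and $w(H)\equiv xy+x(y^2-1)/2\pmod 8$.
A cap is the case $x=0$.
A spike is the difference of two trapezoids with the same $(x,y)$.
The quadrilateral is the sum of a trapezoid and a mirrored one, minus the rectangle $[0,x]\times[0,y]$ of weight $xy$.
So its weight is congruent to $xy+(x^2-1)/2+(y^2-1)/2$, which is $\eps(v)$ modulo $8$.
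\end{proof}

\subsection{Convex pieces}

We divide a cell $Z$ with $\rho$ reflex vertices into $\rho+1$ convex \emph{pieces} in the usual way.
From each reflex vertex in turn we draw a \emph{ray}, in a direction strictly between the extensions of its two edges, until it meets $\partial Z$ or an earlier ray.
The directions are generic, so a ray contains no further lattice point or vertex.
Otherwise the directions and their order are ours to choose.

By a \emph{point of} a piece $P$ we mean a lattice point in its interior.
The \emph{slack} of $P$ is
\[
s(P)=1+\#\{\text{odd points of }P\}-\#\{\text{even points of }P\}.
\]
The sum $s(Z)$ over all pieces does not depend on the rays.
If $Z$ contains no corner of $\Delta$ and is bounded by $N$ walls, Pick's formula gives
\begin{equation}\label{eq:pick}
w(Z)=N-2\rho-4+2s(Z).
\end{equation}

An \emph{axis} of an odd point $z$ of $P$ is a primitive vector $e$ such that $z\pm e$ are even points of $P$.
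A point without an axis is \emph{lonely}.
For example, every point of $P$ at lattice distance one from a side of $\Delta$ is lonely.
A $\beta$-point $z$ is \emph{stranded} if $P$ has a lattice vertex $\varphi$ with $|\det(z-\varphi,e)|\ge3$ for every axis $e$ of $z$.

\begin{lemma}\label{lem:pieces}
Let $P$ be a piece.
\begin{enumerate}
\item[(a)] The slack $s(P)$ is at least the number of lonely points. If $r$ points of $P$ lie on a line without even lattice points, then $s(P)$ is at least $r-1$ plus the number of lonely points off that line.
\item[(b)] If $s(P)\le1$, then either the points of $P$ that are not lonely are collinear, or $s(P)=1$, no point is lonely and exactly one is a $\beta$-point.
\item[(c)] If $\varphi$ is a lattice vertex of $P$ and $e$ is an axis of $z$, then the triangle with vertices $\varphi$ and $z\pm e$ contains at least $|\det(z-\varphi,e)|-1$ points of $P$ off the line through $z\pm e$.
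\item[(d)] If $P$ has $r\le2$ points that are lonely or stranded, then $s(P)\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the even points lexicographically, using first a linear function that is constant on the given line.
The midpoints of consecutive even points are distinct, odd and not lonely, and at most one lies on the line.
This gives (a).

If there are $r$ even points and they are not collinear, a triangulation of them has at least $2r-3$ edges, each with an odd midpoint.
Then $s(P)\le1$ forces $r=3$, and the only odd points are the three midpoints, one in each class.
This gives (b).

Part (c) is Pick's formula.
For (d) assume $s(P)\le1$.
In the first case of (b), a stranded point with an axis would yield two lonely points by (c), so stranded points are lonely and (a) applies.
In the second case $r\le1=s(P)$.
\end{proof}

We call a cell \emph{tight} if its slack is zero.

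\begin{proposition}\label{prop:haas}
Every zone other than the root zone has nonnegative weight.
The root zone has weight at least $-1$ or exactly $-7$.
In the latter case the central cell is tight, the three outermost gates are pinches of sign $-1$, and each corner cell of the root zone, between gates $v'$ and $v$ with $v'$ closer to the corner, has weight $\eps(v)-\eps(v')$.
\end{proposition}

\begin{proof}
A spike that sticks into a cell contributes $0$ to $N-2\rho$, and a chord contributes $1$.
A pinch contributes $2$ if the cell is convex there, and $0$ otherwise.
So a cell inside a spike has weight at least $-2$ by \eqref{eq:pick}, and hence at least $0$ by Lemma~\ref{lem:mod8}.
A corner cell has weight at least $-4$ and congruent to $\eps(v)-\eps(v')$ modulo $8$, hence at least $\eps(v)-\eps(v')$.
Summing from one chord to the next shows that zones of caps have nonnegative weight; the unimodular caps have weight $0$.
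The central cell has weight at least $-4$, so the root zone has weight at least $-4-3$, with equality only as described.
Its weight is congruent to $2k^2-1\equiv\pm1$ modulo $8$.
\end{proof}

\begin{example}\label{ex:local}
The central cell in Figure~\ref{fig:star} has vertices $(7,0)$, $(6,5)$, $(11,7)$, $(7,6)$, $(0,11)$, $(5,7)$ and weight $-4$, and its three pinches have sign $-1$.
In higher degree, the corner cell with vertices $(1,0)$, $(19,19)$, $(0,1)$ has weight $1$.
It can be followed by the cell with vertices $(29,0)$, $(20,19)$, $(55,0)$, $(13,23)$, $(0,29)$, $(19,19)$, of weight $-2$.
So equality is possible in the center and at a corner separately.
\end{example}

\section{Reductions}\label{sec:reductions}

Throughout this section we assume that the root zone of some wall system has weight $-7$.
We delete every outermost spike of weight $0$, together with the walls inside it.
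This keeps the weight of the root zone, so Proposition~\ref{prop:haas} still applies.
A spike of height $1$ has weight $0$.
So does a spike of height $3$ and base $2$, as its weight is $0$ or $4$ and is divisible by $8$.
From now on we only consider cells of the root zone and the outermost spikes that border them.
\emph{These spikes have height at least $3$, and those of height $3$ have base at least $4$.}

\subsection{Levels}

The \emph{tilt} of a segment from $(a,0)$ to $(x,y)$ is $(x-a)/y$, and that of a segment from $(0,b)$ to $(x,y)$ is $(y-b)/x$.
The \emph{level} is the tilt rounded down.
The walls of a spike never have integer tilt.
The chord at $K$ counts as a bottom wall and as a left wall.
For a pinch $v$ at $K$, let $\lambda(v)$ and $\mu(v)$ be the levels of its outer bottom wall and its outer left wall.
The aim of this section is the following statement.

\begin{proposition}\label{prop:corner}
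Let $v$ be a pinch of the root zone at $K$.
\begin{enumerate}
\item We have $\lambda(v)\le0$ and $\mu(v)\le0$.
\item If $\eps(v)=-1$, then $\lambda(v)+\mu(v)\le-3$.
\end{enumerate}
\end{proposition}

Order the bottom walls of a cell away from $K$.
The tilt decreases across a spike.
If the level rises from below $j$ to at least $j$ at a wall with foot $f$, then $f+(j,1)$ lies between this wall and the previous one.
This point is lonely, or it is the apex of a spike on another side.
In a corner cell it is lonely whenever $j$ is odd, being a $\beta$-point.
Here and below, each statement has a mirror image with the bottom and left sides exchanged.

Let $Z$ be the corner cell that ends at $v$, and let $v'$ be its other gate.
We call $Z$ the \emph{first} cell if $v'$ is the chord.
Suppose that $Z$ is reflex at $v=(x,y)$, and let $(a,0)$ and $(0,b)$ be the outer feet of $v$.
Then $x/a+y/b<1$, so both tilts are negative and their product exceeds $1$.
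In this case Proposition~\ref{prop:corner} holds for $v$.
If $Z$ is convex at $v$, then \eqref{eq:pick} and Proposition~\ref{prop:haas} give
\begin{equation}\label{eq:budget}
s(Z)=\tfrac12(1+\eps(v))\ \text{ for the first cell},\qquad
s(Z)\le1+\tfrac12(\eps(v)-\eps(v'))\ \text{ otherwise},
\end{equation}
with equality in the second formula exactly when $Z$ is reflex at $v'$.

\subsection{Contacts}

A tight cell has no lonely points.
It also contains no segment of a side.
Otherwise some piece would have an even point of that side on its boundary, and the first lattice point from there towards the even point of the piece nearest to the side would be lonely.
If the first cell is tight, its chord joins $(a,0)$ to $(0,b)$ with $a,b\ge3$, as otherwise $(1,1)$ is lonely.
In a tight cell, the level can only rise at an apex with distance one from another side.

\begin{lemma}\label{lem:contact}
Let $Z$ be a cell whose bottom walls all reach height $3$.
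Let $f$ be a bottom foot and $t=f+(j,1)$ the apex of a left spike.
Assume that the segment $ft$ lies in $Z$ and that $t-(1,0)$ is not interior to $Z$.
Let $\mu$ be the level of the outer wall of $t$.
Then $j+\mu\le-3$ or $(j,\mu)=(0,-2)$.
In the second case, the point $f+(-1,3)$ lies in no left spike with two walls of level $-2$, and it is lonely if it is interior to $Z$.
\end{lemma}

\begin{proof}
Take $f$ as the origin.
The number $j$ is even, and $\mu\le-1$ because the outer foot of $t$ has height at least $3$.
So assume $j\ge0$.
The $\beta$-point $(j-1,1)$ lies in the quadrilateral cut off by $ft$ and the outer wall of $t$, and it is not an apex.
Hence the last bottom wall before $ft$ passes to the right of it.
The upper end $(x,y)$ of that wall lies in the quadrilateral, so $(j-1)y<x<j$ with $y\ge3$.
This forces $j=0$ and $x+y\ge1$.
The outer wall of $t$ passes above $(x,y)$, so $\mu\le-2$.

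Let $\mu=-2$ and $q=(-1,3)$, a $\beta$-point.
A left spike with tilts in $(-2,-1)$ containing $q$ would have its apex at height at most $0$.
If $q$ has an axis, its even neighbors are $(x,2)$ and $(-2-x,4)$ with $x$ odd.
The outer wall of $t$ passes below $q$, but its line passes above the first neighbor if $x\le-1$ and above the second if $x\ge1$.
This is impossible.
\end{proof}

In a tight cell we call such an apex $t$, or its mirror image, a \emph{contact} at $K$ with levels $(j,\mu)$.
Its \emph{path} consists of $ft$ and the outer wall of $t$, and it cuts off $K$.
Paths of contacts cross neither walls nor each other.
So if there are contacts at $K$, one of them is outermost.

\begin{lemma}\label{lem:withcontact}
If the corner cell $Z$ is tight and has a contact, then $\lambda(v)+\mu(v)\le-3$.
\end{lemma}

\begin{proof}
By symmetry, let the outermost contact be a left apex $f+(j,1)$ with levels $(j,\mu)$.
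Beyond its path no level rises, so $\lambda(v)\le j$ and $\mu(v)\le\mu$.
By Lemma~\ref{lem:contact} we are done unless $(j,\mu)=(0,-2)$, all later bottom walls have level $0$ and all later left walls have level $-2$.
But then $f+(-1,3)$ is interior to $Z$ and lonely.
\end{proof}

\subsection{Change of sign}

\begin{lemma}\label{lem:descent}
Let the corner cell $Z$ be tight, without contacts, convex at $v$ and reflex at the pinch $v'$.
Assume $\lambda(v'),\mu(v')\le0$ and $\eps(v)\ne\eps(v')$.
Then $\lambda(v)+\mu(v)\le-3$.
\end{lemma}

\begin{proof}
Let $J$ and $F$ be the levels of the inner bottom and left walls of $v$, and suppose $J+F\ge-2$.
No level rises in $Z$, so its bottom walls have levels in $[J,0]$ and its left walls have levels in $[F,0]$.

In this proof we use the coordinates $(X,Y)=v-(x,y)$, and ``above'' refers to $Y$.
Even points now have two odd coordinates.
An $\alpha$-point has $X$ even and $Y$ odd, and a $\beta$-point has $X$ odd and $Y$ even.
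From apex to foot, a bottom wall of tilt $\tau$ has direction $(\tau,1)$, and a left wall has direction $(1,\tau)$.
The cell lies in the cone at the origin spanned by the inner walls of $v$.
We call the region cut off by the outer walls of $v'$ the \emph{tail}, and we treat it as a further spike with apex $v'$.

\emph{Case (a): $J=F=-1$.}
Then $X+Y$ increases along all walls.
So the points $(1,0)$ and $(0,1)$, which lie in the cone, can belong to a spike only as its apex.
They are not interior to $Z$, since they would be lonely.
Thus $(1,0)$ is a bottom apex and $(0,1)$ is a left apex.
Within the part $X+Y\ge1$ of the cone, a wall from $(1,0)$ to the bottom side separates $(0,1)$ from the left side.
This is a contradiction.

By symmetry we may now assume $J=0$.
Then $X$ increases along all walls and decreases along all rays.
So the vertex of a piece with largest $X$ is a foot $\varphi$, and we speak of bottom and left pieces.
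The two walls at $\varphi$ have the same level $m$, which we call the level of the piece.
The vectors from the points of the piece to $\varphi$ have positive coordinates in the lattice basis formed by the directions of tilt $m$ and $m+1$.
By Lemma~\ref{lem:pieces}(b,c), an axis $e$ of a point $z$ satisfies $|\det(z-\varphi,e)|\le1$.
So its coordinates in that basis do not have opposite signs.
Up to sign, we get
\begin{equation}\label{eq:axis}
\begin{aligned}
0\le e_X&\le e_Y&&\text{in a bottom piece},\\
m\,e_X\le e_Y&\le(m+1)e_X&&\text{in a left piece of level }m .
\end{aligned}
\end{equation}
Put $\delta=X-Y$.
A \emph{diagonal} is a line $L$ on which $\delta$ is an odd constant, oriented by $(1,1)$.
Its lattice points alternate between $\alpha$ and $\beta$.

\smallskip
\emph{Claim. If a diagonal $L$ meets a left wall of $Z$ of level $0$, then $\delta(v')<\delta(L)$.}

Suppose $\delta(v')>\delta(L)$, and follow $L$ from that wall until it leaves $\Delta$.
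The left spikes and pieces it meets afterwards lie on the side of the wall towards $K$, so they have level $0$.
Call a lattice point $z\in L$ \emph{hit} if there is a point $t$ with $\delta(t)>\delta(L)$ and $t_Y\le z_Y-2$ such that the segment $tz$ lies in a bottom spike, in the tail or in the interior of a bottom piece.
Points of the tail or of a bottom spike, other than the apex, are hit, with $t$ the apex.
By \eqref{eq:axis}, so are $\alpha$-points of bottom pieces, with $t=z-e$.
The last point of $L$ in $\Delta$ lies in the tail or on the base of a bottom spike.
Hence there is a first point $z$ that is hit.

Let $c$ be the last $\alpha$-point strictly between the start and $z$, or the start if there is none.
Then $z_Y-2\le c_Y<z_Y$.
As $c$ is not hit, it lies on the initial wall, in a left spike or in a left piece.
Within that set a segment of tilt in $(0,1)$ runs from $c$ to the left side.
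Both $\delta$ and $Y$ increase along it, so it crosses $tz$.
This contradiction proves the claim.

\smallskip
The mirrored argument shows $\delta(v')>\delta(L)$ if $L$ meets a bottom wall.
It requires level $0$ for the left wall of the tail, and for all left spikes and pieces that contain a later lattice point of $L$ other than as an apex.
In particular,
\begin{equation}\label{eq:pair}
\parbox{0.8\textwidth}{a bottom apex and a left apex whose outer wall has level $0$ cannot be consecutive lattice points of a diagonal.}
\end{equation}

\emph{Case (b): $J=F=0$.}
The diagonals $\delta=1$ and $\delta=-1$ meet the inner left and bottom walls of $v$, respectively.
Hence $\delta(v')=0$, and so $\eps(v')=\eps(v)$, contrary to the assumption.

\emph{Case (c): $J=0$ and $F\in\{-1,-2\}$.}
The $\beta$-point $(1,0)$ lies in the cone, and it is a bottom apex or interior to $Z$.
If it is interior, its axis is $(0,1)$.
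Then it lies with $(1,-1)$ in a bottom piece, whose foot has $X=2$ by the bound on the determinant.
One wall at this foot passes below $(1,-1)$.
It must start at a point $(1,Y)$ with $Y\le-2$, which is outside the cone.
So $(1,0)$ is a bottom apex.
Consequently, a point below its walls can share a piece with no even point of the column $X=1$ other than $(1,-1)$.

All apexes in the column $X=1$ are bottom apexes with $Y\ge0$.
So the $\alpha$-point $(2,1)$ is a left apex or interior to $Z$.

Suppose that $(2,1)$ is a left apex.
By \eqref{eq:pair}, its outer wall has a level $m\in\{-1,-2\}$.
The $\beta$-point $z=(3,2m+2)$ lies below this wall and above the inner left wall of $v$.
A spike between these two walls is a left spike with tilts in $(-2,m+1)$.
If it contained $z$, its apex would have $X=2$, which forces $m=-1$ and the apex $(2,1)$.
This is impossible, so $z$ is a point of a left piece of level at most $m$.
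Its axis is not vertical, so it is $z-(1,-1)=(2,2m+3)$.
This contradicts \eqref{eq:axis}.

Suppose that $(2,1)$ is interior.
Then, for every choice of rays, it shares a piece with $(1,-1)$, and all points of that piece lie on the line through these two.
The $\alpha$-point $(2,-1)$ therefore cannot be interior, and it is a left apex.
Its outer wall has level $0$.
Otherwise we could draw the first ray from $(2,-1)$, close to the extension of that wall, and separate $(1,-1)$ from $(2,1)$.
Now consider the $\beta$-point $(3,0)$.
It lies above the spike at $(2,-1)$.
Every other spike on that side with apex in $X\le2$ has its apex in $Y\ge0$ and extends towards larger $Y$, so it misses $(3,0)$.
The point $(3,0)$ is not interior either, since an axis would lead to $(3,-1)$, across a wall, or to $(1,-1)$.
So $(3,0)$ is a bottom apex, which contradicts \eqref{eq:pair}.
\end{proof}

\subsection{Rising levels}

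It remains to show that a lasting rise of the level needs more slack than \eqref{eq:budget} allows.
Let the corner cell $Z$ be convex at $v$.
We draw the rays of left spikes first.
If $Z$ is reflex at $v'$, we draw its ray close to the extension of its bottom wall.
A \emph{left line} is a left wall of $Z$, or the ray of a left spike extended backwards through the spike to the left side.
\emph{Bottom lines} are defined in the same way, and they include the ray of $v'$.

\begin{lemma}\label{lem:strip}
Suppose that $Z$ is not the first cell and that the level rises between two consecutive left walls.
If no bottom line meets the part $x\le3$ of the region between them, then $s(Z)\ge2$.
\end{lemma}

\begin{proof}
Let the second wall have foot $\varphi$ and level $m$.
The points $\varphi+i(1,m)$ for $i=1,2,3$ lie in one piece, on a line without even points.
Apply Lemma~\ref{lem:pieces}(a).
\end{proof}

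Fix $j\in\{-1,0,1\}$ with $\lambda(v)\ge j$, and put $h(x,y)=x-jy$.
If $j=-1$, assume that all left walls of $Z$ have level at least $-1$.
Consider the bottom feet of $Z$ and the outer bottom foot of $v$.
Such a foot $f$ is \emph{clear} if $h(u)<h(f)$ for the apex $u$ of every bottom spike that borders $Z$ and has its base to the left of $f$.
The outer foot of $v$ is not clear.
Since a bottom line cannot cross a wall, we note:
\begin{equation}\label{eq:trapped}
\parbox{0.8\textwidth}{If the outer foot of a spike is not clear, then each of its lines either has increasing $h$, or stays to the right of and below an earlier bottom wall with increasing $h$.}
\end{equation}

Suppose that there is a clear foot, and let $f$ be the last one.
It is the inner foot of a spike, possibly that of $v$, whose apex $u$ and outer foot $f'$ satisfy $h(u)>h(f')$.
Let $W$ be the wall $fu$, and let $\tau>j$ be its tilt.
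\emph{We take $f$ as the origin.}
Then the $\beta$-points have two odd coordinates, and left apexes have even $x$.
Let $\Theta$ be the triangle with vertices $f$, $u$ and $u_y(j,1)$, with $W$ removed.
By \eqref{eq:trapped}, no bottom line after $W$ meets the set of points with $h\le h(u)$ to the left of the line through $W$.
In particular, no bottom spike meets $\Theta$.

If $Z$ is not the first cell, then
\begin{equation}\label{eq:five}
\parbox{0.8\textwidth}{a left line that meets $\Theta$ at height at most $5$ starts at height at least $5$, and so it has negative tilt.}
\end{equation}
Otherwise the outer left foot of $v'$ has height $3$, and $v'$ has height at least $5$ because its wall is primitive.
But $v'$ is enclosed by the left line and the segment from the meeting point to $f$.

\begin{lemma}\label{lem:three}
Let $q\in\Theta$ be a lattice point with $q_y\ge3$.
Assume that all left lines meeting $\Theta$ at height at most $q_y$ have negative tilt.
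Then one of the following holds.
\begin{enumerate}
\item[(i)] No left line meets the triangle with vertices $f$, $q$ and $q_y(j,1)$. Then $(j,1)$, $(2j,2)$ and $(3j,3)$ lie in one piece, of slack at least $2$.
\item[(ii)] The point $q$ lies in a left spike with apex $t\in\Theta$, where $t=q$, or $t_x>q_x$ and $t_y<q_y$.
\item[(iii)] Some left line meets that triangle, and $q$ is a point of a piece with a vertex on the left side. All such vertices are feet, and none is lower than the start of any left line meeting the triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Bottom rays start outside $\Theta$ at height at least $3$ and go up, which gives the second sentence of (i).
Suppose that a left line meets the triangle.
Follow it from the left side, continuing at an apex along its ray, and at the end of a ray along the line that it meets.
Once in the triangle, this path $\Gamma$ descends with increasing $h$, so it stays in $\Theta$ until it ends on $W$.
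If $q$ lies in a left spike, we may start with one of its walls.
Then the apex lies in $\Theta$ and is not higher than $q$, so both walls descend, and (ii) holds.

Otherwise $q$ is a point of a piece $P$.
Put $g=x$ if $j\ge0$, and $g=x+y$ if $j=-1$.
The function $g$ increases along $W$ and along all left lines.
The part of $P$ with $g\le g(q)$ lies above the path formed by $\Gamma$ and the upper part of $W$.
No bottom line enters there, since those before $W$ are enclosed by $\Gamma$ and $W$, and the later ones were excluded above.
At a left apex and at the end of a left ray, $P$ has an edge along which $g$ decreases.
So $g$ attains its minimum on $P$ on the left side, and (iii) follows.
\end{proof}

In case (iii) we often use the following remark.
Let $q$ be a $\beta$-point, and let its piece have a vertex $\varphi=q+(-a,b)$ with $a\ge4$ and $b\ge0$.
Then $|\det(q-\varphi,e)|\ge4$ for all $e$ with $e_x\ge0$ and $e_y\ge1$.
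Any other axis leads to an even point of $\Theta$ at least two steps to the right of $q$ and at least one step below.
Under these assumptions,
\begin{equation}\label{eq:stranded}
\text{if $\tau>0$ and $q+(2,-1)\notin\Theta$, then $q$ is stranded.}
\end{equation}
If $Z$ is not the first cell and $q_y\le5$, then $b\ge0$ holds by \eqref{eq:five}.

\begin{proof}[Proof of Proposition~\ref{prop:corner}(1)]
Let $v$ be the first pinch with $\lambda(v)\ge1$.
Then $Z$ is convex at $v$, and its first bottom foot is clear for $j=1$.
We have $\tau>1$, and the $\beta$-point $q_0=(1,1)$ is lonely.
If $u_y\ge5$, let $q_1$ and $q_2$ be the rightmost $\beta$-points of $\Theta$ at heights $3$ and $5$.
If $u_y=3$, the spike has base at least $4$, so $u_x\ge8$ and $u_x\neq9$.
In this case let $q_1$ and $q_2=q_1+(2,0)$ be the two rightmost $\beta$-points of $\Theta$ at height $3$.
In both cases $q_i+(1,-1)\notin\Theta$ for $i=1,2$.

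Suppose that $Z$ is not the first cell.
Then Lemma~\ref{lem:three} applies to $q_1$ and $q_2$, and (ii) is impossible.
In case (iii), the point $q_i$ is stranded by \eqref{eq:stranded}.
If its piece also contains $q_0$, then by convexity it contains $(1,3)$, $(2,3)$ and $(3,3)$, and its slack is at least $3$ by Lemma~\ref{lem:pieces}(a).
With Lemma~\ref{lem:pieces}(d) we conclude that $q_0$ and $q_1$ force $s(Z)\ge2$, whether $q_1$ is in case (i) or (iii).
If $q_2$ is in case (iii), we get $s(Z)\ge3$ in the same way.

Let $q_2$ be in case (i).
If $u_y=3$, then $(3,3),\dots,(7,3)$ lie in one piece, of slack at least $4$.
If $u_y\ge5$, the same holds for $(1,1),\dots,(5,5)$, unless the ray of an earlier bottom spike separates them.
Such a spike has a wall of level at least $1$, while $\lambda(v')\le0$.
So there is a lonely point at height $1$ to the left of this spike, and it is not in the piece of $q_0$.
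In all cases $s(Z)\ge3$, which contradicts \eqref{eq:budget}.

Finally, let $Z$ be the first cell, so that $s(Z)\le1$.
If all left lines meeting $\Theta$ at height at most $3$ descend, they start above height $1$.
Then the feet in (iii) have height at least $3$, and $q_0$ and $q_1$ force $s(Z)\ge2$ as before.
Otherwise such a line starts below height $3$.
Then the chord ends at height $1$, and no bottom spike fits in before $f$.
So $K+(1,1)$ and $K+(2,1)$ are lonely, and again $s(Z)\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corner}(2)]
Let $v$ be the first pinch with $\eps(v)=-1$ and $\lambda(v)+\mu(v)\ge-2$.
Then $Z$ is convex at $v$.
If $Z$ is the first cell or $\eps(v')=1$, then $Z$ is tight by \eqref{eq:budget}, and it has no contact by Lemma~\ref{lem:withcontact}.
In the first cell no level rises, and the two levels of the chord add up to at most $-3$, as its tilts are $-a/b$ and $-b/a$ with $a\ne b$.
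If $\eps(v')=1$, then $Z$ is reflex at $v'$, and Lemma~\ref{lem:descent} applies by part (1).
Both cases contradict the choice of $v$.

Hence $\eps(v')=-1$, so $\lambda(v')+\mu(v')\le-3$ and $s(Z)\le1$.
In particular, case (i) of Lemma~\ref{lem:three} never occurs, and $Z$ has at most one point that is lonely or stranded.
By part (1) and symmetry, two cases remain.

\emph{Case (a): $\lambda(v)=0$ and $\mu(v)\ge-2$.}
Take $j=0$.
If no foot is clear, then $\lambda(v')=0$ and $\mu(v')\le-3$, so the level rises on the left side.
By \eqref{eq:trapped}, all bottom lines stay to the right of the first bottom foot of $Z$, whose distance from $K$ is at least $3$.
This contradicts Lemma~\ref{lem:strip}.

So there is a last clear foot $f$, at distance at least $5$ from $K$, and $u_x\ge3$.
If $\tau>1$, then $(1,1)$ is lonely and the rightmost $\beta$-point of $\Theta$ at height $3$ is stranded, as in the proof of part (1).
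Therefore $0<\tau<1$.

Some left line $\ell$ meets the segment from $f$ to $(0,3)$, and it descends by \eqref{eq:five}.
No bottom line enters the region above $\ell$ with $x\le0$.
By Lemma~\ref{lem:strip}, the level does not rise on the left side after $\ell$.
So all left lines that start above $\ell$ descend.
Those that start below $\ell$ can enter $\Theta$ only at height at most $3$, and then they descend as well.
Thus Lemma~\ref{lem:three} applies at every height.

Let $q=(1,y)$ be the lowest $\beta$-point of $\Theta$ in the column $x=1$.
Then $y\ge3$ and $y-2<1/\tau$, so $(2,y-1)\notin\Theta$, and (ii) is impossible.
The piece of $q$ lies below the descending wall that starts at its highest vertex on the left side.
So $q$ is stranded by \eqref{eq:stranded}, and no point of $Z$ is lonely.
Hence $t=(0,1)$ is a left apex, and $(-1,1)$ is not interior to $Z$.
By Lemma~\ref{lem:contact}, the outer wall of $t$ has level at most $-2$.
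We may take this wall for $\ell$.
As $\mu(v)\ge-2$, it has level $-2$, and so do all later left walls.
By Lemma~\ref{lem:contact} again, $(-1,3)$ is interior to $Z$ and lonely, a contradiction.

\emph{Case (b): $\lambda(v)=\mu(v)=-1$.}
By symmetry let $\lambda(v')\le-2$.
The rise to level $-1$ on the bottom side gives a lonely $\beta$-point.
A left wall of level at most $-2$ would similarly give a lonely $\alpha$-point, so there is no such wall.
We may therefore take $j=-1$.
The first bottom foot is clear, and the last clear foot $f$ has distance at least $7$ from $K$, because both coordinates of $v'-K$ are at least $3$.
The only lonely point is $(-1,1)$.
By Lemma~\ref{lem:pieces}(b), the other points of each piece are collinear.
As the tilts of left lines exceed $-1$, an apex $t\ne q$ in (ii) has $t_x\ge q_x+2$.

If $\tau>0$, then the rightmost $\beta$-point of $\Theta$ at height $3$ is in case (iii), and it is stranded.
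So $-1<\tau<0$, and $h(u)>2$ gives $u_y\ge5$.
Now $\Theta$ lies in $x<0$, and left apexes have even $x$.
Hence every lattice point $(-3,y)\in\Theta$ with $3\le y\le5$ is in case (iii).
Let $\varphi_y$ be the foot at which $x+y$ is minimal on its piece.

The $\beta$-point $q=(-3,3)$ has an axis $e$, and $|\det(q-\varphi_3,e)|\le1$ by Lemma~\ref{lem:pieces}(c).
By the remark before \eqref{eq:stranded}, the axis leads down and to the right within $\Theta$, so $e=(2,-1)$.
Thus $(-1,2)\in\Theta$ and $\tau>-\frac12$, so $(-3,4)$ and $(-3,5)$ lie in $\Theta$.
In the same way, the axis of $(-3,5)$ is $(2,-1)$ or $(2,-3)$.
The latter is excluded, because $\varphi_5=(-3-a,5+b)$ with $b\le a$ gives the determinant $3a-2b\ge4$.
For the axis $(2,-1)$ both determinants are even, hence zero.
So $\varphi_3$ and $\varphi_5$ lie on the parallel lines through $(-3,3)$ and $(-3,5)$ in direction $(2,-1)$.
They are consecutive odd points of the left side.
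The segment from $(-3,4)$ to $\varphi_4$ runs between these two lines, so $\varphi_4$ is $\varphi_3$ or $\varphi_5$.
A foot belongs to only one piece.
Therefore $(-3,4)$ is a point of one of the two pieces and lies off its line, a contradiction.
\end{proof}

\section{Results}\label{sec:results}

\thmmain*

\begin{proof}
Each color is a union of zones.
By Lemma~\ref{lem:euler} and Proposition~\ref{prop:haas}, it suffices to show that the root zone does not have weight $-7$.
Suppose that it does, and delete spikes as in Section~\ref{sec:reductions}.
The central cell $Z$ is tight, and its three gates are pinches of sign $-1$.

For each corner choose the path of the outermost contact of $Z$ at that corner.
If there is none, choose the path formed by the outer walls of the last pinch.
The three paths do not cross.
Each consists of two segments, whose levels we measure from the corner in question.
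By Lemma~\ref{lem:contact} and Proposition~\ref{prop:corner}(2), the two levels of a path add up to at most $-2$, with equality only for a contact with levels $(0,-2)$.

Let $\lambda$ and $\lambda'$ be the levels on the bottom side of the paths at $K$ and $K'$.
No lattice point of $Z$ at height $1$ lies strictly between these paths, since it would be lonely or a contact further out.
So all bottom segments from the first path to the second have tilt at most $\lambda+1$.
Measuring from $K'$ instead of $K$ turns a tilt $\tau$ into $-1-\tau$.
Hence $\lambda+\lambda'\ge-2$.
If equality holds, the same argument from $K'$ shows that all these segments have level $\lambda$ from $K$, apart from a last segment that is not a wall.

The same inequality holds on each side, so the six levels add up to at least $-6$.
Therefore we have equality everywhere.
All three paths come from contacts with levels $(0,-2)$, and each side carries one $0$ and one $-2$.
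By symmetry, let the contact at $K$ be a left apex $f+(0,1)$.
Between the paths, the bottom walls have level $0$ from $K$, the left walls have level $-2$ from $K$, and the hypotenuse walls have level $0$ from $K'$.

Consider $q=f+(-1,3)$.
The bottom walls just mentioned and the path at $K'$ lie to the right of $f$.
The path at $K'$ reaches the hypotenuse horizontally from the apex of a bottom spike, hence at height at least $3$.
The hypotenuse walls ascend from their feet, and the path at $K''$ ascends further to the left side.
So away from the hypotenuse, all of these lie higher than $q$.
By Lemma~\ref{lem:contact}, no left spike between the paths contains $q$.
Thus $q$ is interior to $Z$, and it is lonely by the same lemma.
This contradicts the tightness of $Z$.
\end{proof}

\thmpairs*

\begin{proof}
The color that does not contain the root zone has weight divisible by $8$, by Lemma~\ref{lem:mod8}.
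Being even, this weight is $k^2-(p-n)$, which gives the congruence.
For odd $k$ it excludes $n-p=k^2$, that is, $n=R+1$.
So the conditions are necessary by Theorem~\ref{thm:main}.

For the converse, we must give that color any weight in $\{0,8,\dots,2k^2-2\}$.
For odd $a\le k$, take the cap at $K'$ with the chord from $(2k-2a+1,0)$ to $(2k-a,a)$.
Its legs have lattice lengths $2a-1$ and $a$.
In \eqref{eq:trapezoid} we get $r_i=-2i$, so its weight is $a^2-1$.
These caps are nested, and the regions between consecutive ones have the weights $8i$ for $1\le i\le(k-1)/2$.
Every multiple of $8$ from $0$ to $k^2-1$ is a sum of some of these.
The mirrored caps at $K''$ do not overlap the caps at $K'$.
So a suitable union $U$ of regions at the two corners has the required weight.

Noncrossing chords induce a regular subdivision of $\Delta$, which we refine to a regular unimodular triangulation.
Start from $\sigma(x,y)=xy$.
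For each chord in the boundary of $U$, add on its cap the nonzero affine function modulo $2$ that vanishes at both feet.
The twisted edges are exactly these chords.
So the T-curve is maximal by Lemma~\ref{lem:haas}, and $p-n=k^2-w(U)$ by Lemma~\ref{lem:euler}.
\end{proof}

\end{document}
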